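\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}

\title{A Short Construction of Hedlund Examples\\ with Nilpotent Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammann \cite{ammann} showed that every finitely generated nilpotent group is the fundamental group of a compact Riemannian manifold whose minimal geodesics have only $b_1$ directions, and he described their asymptotic behaviour. We give a short proof of the full theorem. A concavity property of Busemann functions disposes of the commutator group, and the metric is chosen so that the asymptotics can be read off from the equation $\ddot y=y$.
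\end{abstract}

\noindent{\small Mathematics Subject Classification: Primary 53C22, Secondary 22E25, 20F18}

\section{Introduction}

\begin{definition}
A \emph{line} in a Riemannian manifold is a curve $c$, defined on $\R$, with $d(c(t),c(t'))=|t-t'|$ for all $t,t'$. A non-constant geodesic $\R\to M$ is \emph{minimal} if its lifts to the universal covering $\wt M$, parametrized by arclength, are lines.
\end{definition}

How few minimal geodesics can a compact manifold with a given fundamental group have?

On orientable surfaces of positive genus they are abundant for every metric, by work of Morse \cite{morse} and Hedlund \cite{hedlund}. In any dimension they occur in at least $b_1$ homological directions, where $b_1$ is the first Betti number (Bangert \cite{bangert}). Hedlund's metrics on tori of dimension at least $3$ attain this bound (\cite{hedlund}, \cite{bangert}). For more recent results on the counting problem see Ammann and L\"oh \cite{al}.

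Ammann \cite[Theorem 5.1]{ammann} proved that the bound is attained for every finitely generated nilpotent fundamental group. In his examples $\wt M$ is the product of a nilpotent Lie group $G$ and a compact manifold, and $[G,G]$ acts on it by isometries. A minimal geodesic either comes from a $[G,G]$-translate of one of $b_1$ distinguished lines, or it approaches such a geodesic exponentially fast at each end. We reprove this result as Theorem \ref{main}.

We keep Ammann's plan, which is to lift a Hedlund metric from the quotient by $[G,G]$, and simplify each of its four steps.

\begin{enumerate}
\item In \cite{ammann}, lines are shown to be horizontal by Noether's theorem and an estimate modelled on \cite{pansu}. A second argument shows that they project to lines. We get both facts from one observation: along a central one-parameter subgroup of $[G,G]$ a Busemann function is concave and sublinear, hence constant.

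\item The minimal geodesics of the quotient are described in \cite{ammann} by adapting three results of Bangert and adding a statement on hyperbolic closed geodesics; these proofs are omitted there. We give a complete proof, which consists of one integral inequality and one linear differential equation.

\item Exponential convergence is lifted in \cite{ammann} by spanning a surface between two curves, applying Stokes' theorem to a curvature form, and using induction along the central series. We make the connection flat near the closed geodesics, so no estimate is required.

\item Torsion is handled in \cite{ammann} with a $4$-manifold of prescribed finite fundamental group and a finite covering. We realize the whole group as a lattice in $G\times SU(m)$.
\end{enumerate}

Beyond textbook differential geometry, we quote only the classical theorems of Hirsch and Malcev stated in Section \ref{lattices}. Other ideas taken from earlier work are credited where they occur.

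\section{Metrics invariant under the commutator group}\label{invariant}

Let $G$ be a simply connected nilpotent Lie group, $N=[G,G]$, and $S$ a compact connected manifold. We let $G$ act on the first factor of $G\times S$ from the left. Consider an $N$-invariant Riemannian metric on $G\times S$ which is bi-Lipschitz to a $G$-invariant one. It is complete, and $G$-invariant vector fields have bounded length. Give $(G/N)\times S$ the quotient metric, so that
\[ p\colon G\times S\to (G/N)\times S \]
is a Riemannian submersion. The next statement is due to Ammann \cite[Theorem 2.1]{ammann}; we give a different proof.

\begin{theorem}\label{lines}
The lines in $G\times S$ are precisely the horizontal lifts of the lines in $(G/N)\times S$.
\end{theorem}

\begin{proof}
Horizontal lifts of lines are lines, because $p$ does not increase distances. Conversely, let $c$ be a line in $G\times S$. It suffices to show that $p\circ c$ is a line, for then $p\circ c$ has unit speed and so $c$ is horizontal.

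We use induction on $\dim N$, the abelian case being trivial. If $G$ is not abelian, the last non-zero term of the descending central series of its Lie algebra contains a bracket $Z=[X,Y]\neq0$, and $Z$ is central. Put $G'=G/\exp\R Z$. The quotient metric on $G'\times S$ again satisfies our assumptions. So we only have to show that the projection $c'$ of $c$ to $G'\times S$ is a line.

Let $\phi_s$ be multiplication by $\exp sZ$. This is an isometric flow. Its generator $V$ is $G$-invariant, so $|V|\le A$ for some constant $A$. As $Z$ is central,
\[ \exp(r^2Z)=\exp(rX)\exp(rY)\exp(-rX)\exp(-rY). \]
Thus we can go from any point $z$ to $\phi_{r^2}z$ by following four fixed left-invariant vector fields, each for time $r$. Hence
\begin{equation}\label{sqrt}
 d(z,\phi_{-s}z)=d(z,\phi_sz)\le \mathrm{const}\cdot\sqrt{s}\qquad(s\ge0).
\end{equation}

Consider the Busemann function
\[ h(z)=\lim_{t\to\infty}\bigl(d(z,c(t))-t\bigr). \]
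It is $1$-Lipschitz, and $h(c(t))=-t$. Let $\sigma\colon[0,1]\to G\times S$ be a shortest geodesic from $c(t)$ to $z$, of length $\ell>0$. The two curves $\tau\mapsto\phi_{\pm s\tau}\sigma(\tau)$ join $c(t)$ to $\phi_{\pm s}z$ and have speeds $|\dot\sigma\pm sV|$. By the parallelogram law the sum of these speeds is at most $2\sqrt{\ell^2+A^2s^2}$. Therefore
\[ d(\phi_sz,c(t))+d(\phi_{-s}z,c(t))\le 2\ell+\frac{A^2s^2}{\ell}. \]
Subtract $2t$ and let $t\to\infty$. Then $\ell=d(z,c(t))\to\infty$, and we obtain
\[ h(\phi_sz)+h(\phi_{-s}z)\le 2h(z)\qquad\text{for all $z$ and $s$.} \]
So the continuous function $s\mapsto h(\phi_sz)$ is concave. A non-constant concave function on $\R$ decreases at least linearly in one direction, which (\ref{sqrt}) forbids. Hence $h$ is $\phi$-invariant and descends to a $1$-Lipschitz function $h'$ on $G'\times S$. Now
\[ |t-t'|=|h'(c'(t))-h'(c'(t'))|\le d(c'(t),c'(t'))\le|t-t'|, \]
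so $c'$ is a line.
\end{proof}

\begin{remark}
Square root growth, and the device of spreading a central displacement over a long segment, both occur in Ammann's proof. Invariance of horofunctions under $[G,G]$ was proved by Fisher and Nicolussi Golo \cite[Proposition 2.4]{fng} for homogeneous distances on Carnot groups satisfying a Lipschitz condition. Their argument uses dilations of the distance.
\end{remark}

\begin{remark}
Ammann allows any connected normal subgroup $N\subset[G,G]$. We do not need this generality, but our proof gives it. A non-zero ideal contains a central element $Z\ne0$, now of the form $\sum_j[X_j,Y_j]$, and only (\ref{sqrt}) needs a new justification. Take the free nilpotent Lie algebra of the same step on letters $\hat X_j,\hat Y_j$. Its simply connected group is generated by the one-parameter subgroups of the letters, so $\exp\sum_j[\hat X_j,\hat Y_j]$ is a finite product of elements of these subgroups. Substituting $rX_j,rY_j$ for the letters gives $\exp(r^2Z)=\exp(rE_1)\cdots\exp(rE_l)$, with $E_1,\dots,E_l$ independent of $r$. This implies (\ref{sqrt}).
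\end{remark}

\section{Hedlund metrics}\label{hedlund}

Let $B$ be a closed connected orientable manifold with $\dim B\ge3$, and let $\alpha\colon\pi_1(B)\to\Z^k$ be an epimorphism with finite kernel. We construct a Hedlund metric on $B$ by means of closed $1$-forms. These forms and the distance estimate (\ref{upper}) follow Jotz \cite{jotz}, who builds on \cite{bangert} and uses them to reprove a theorem of Babenko and Balacheff \cite{bb} on stable norms.

By general position there are disjoint embedded circles $L_1,\dots,L_k$ which $\alpha$ maps to the standard basis $e_1,\dots,e_k$. As $B$ is orientable, they have disjoint tubular neighbourhoods
\[ W_i\cong\{(x,y)\mid x\in\R/\Z,\ y\in\R^{\dim B-1},\ |y|<2\}, \]
in which $L_i$ is the curve $\bar c_i(t)=(t,0)$. Let $U_i\subset W_i$ be the set where $|y|<1/2$. Fix a smooth function $\chi\colon B\to[0,1]$ that equals $1$ on the $U_i$ and is supported in the union of the tubes $\{|y|<1\}$.

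\begin{proposition}\label{hed}
There is a Riemannian metric $g$ on $B$ such that:
\begin{enumerate}
\item[\rm(a)] each $\bar c_i$ is a minimal geodesic of unit speed;
\item[\rm(b)] every minimal geodesic $c$ of unit speed stays in a single $U_i$ for all large $t$, and there
\[ c(t)=(\ep t+t_0,\,0)+O(e^{-t})\qquad\text{with }\ep=\pm1,\ t_0\in\R. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose closed $1$-forms $\omega_1,\dots,\omega_k$ whose periods are the components of $\alpha$. On $W_i$ the form $\omega_j-\delta_{ij}\,dx$ has no periods, so it has a primitive. Cutting off these primitives and subtracting their differentials from $\omega_j$, we arrange that $\omega_j=\delta_{ij}\,dx$ on $\{|y|<1\}\subset W_i$. For $v\in TB$ put
\[ \|v\|=\sum_j|\omega_j(v)|. \]
Take a metric $g_1$ on $B$ so large that $g_1(v,v)>\|v\|^2$ for all $v\neq0$, and define
\[ g=\chi\Bigl(\frac{dx^2}{1-|y|^2}+|dy|^2\Bigr)+(1-\chi)\,g_1 . \]
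Since $\|v\|=|dx(v)|$ wherever $\chi\neq0$, every $g$-unit vector $v$ satisfies
\begin{equation}\label{calib}
 \|v\|\le1,\quad\text{with equality if and only if $v$ is tangent to some $L_i$.}
\end{equation}

On $\wt B$ write $\omega_j=du_j$. By (\ref{calib}), the map $u=(u_1,\dots,u_k)\colon\wt B\to\R^k$ is $1$-Lipschitz for the $\ell^1$-norm $|\cdot|_1$. Along a lift of $\bar c_i$ its derivative is $e_i$. This proves (a).

Next we claim that there is a constant $C$ with
\begin{equation}\label{upper}
 d(z,z')\le|u(z')-u(z)|_1+C\qquad\text{for all }z,z'\in\wt B.
\end{equation}
Let $R$ be the diameter of $B$ and $w=u(z')-u(z)$. Start at $z$ and, for $i=1,\dots,k$ in turn, walk a distance at most $R$ to a lift of $\bar c_i$ and follow it for the signed time $w_i$. This path has length at most $|w|_1+kR$, and its endpoint $z''$ satisfies $|u(z'')-u(z')|_1\le kR$. The map $u$ is $\alpha$-equivariant, and it is proper because $B$ is compact and $\ker\alpha$ is finite. Moving $z'$ into a compact fundamental domain, we see that $d(z'',z')$ is bounded independently of $z$ and $z'$. This proves (\ref{upper}).

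Now let $c$ be a minimal geodesic of unit speed. Applying (\ref{upper}) to a lift of $c$ gives
\[ \int_0^T\bigl(1-\|\dot c(t)\|\bigr)\,dt\le C\qquad\text{for all }T>0. \]
The integrand is non-negative. It is uniformly continuous, since $\dot c$ is an orbit of the geodesic flow on the compact unit tangent bundle. Hence it tends to $0$. By (\ref{calib}), every limit point of $\dot c(t)$ for $t\to\infty$ is tangent to some $L_i$. So $c$ eventually stays in a single $U_i$, with $y\to0$ and $|\dot x|\to1$.

In $U_i$ the Euler--Lagrange equations of $\dot x^2/(1-|y|^2)+|\dot y|^2$ are
\[ \dot x=\ep\,(1-|y|^2),\qquad \ddot y=\ep^2y, \]
with a constant $\ep$. The limits just found force $\ep=\pm1$ and $y=e^{-t}y_0$. Integrating the first equation gives $x=\ep t+t_0+\frac\ep2|y_0|^2e^{-2t}$, which proves (b).
\end{proof}

\section{Nilpotent groups as lattices}\label{lattices}

By a lattice we mean a discrete cocompact subgroup. We use two classical results.

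\begin{theorem}[Hirsch; see {\cite[Sections 5.2 and 5.4]{robinson}}]\label{hirsch}
A finitely generated nilpotent group is residually finite, and its elements of finite order form a finite normal subgroup.
\end{theorem}

\begin{theorem}[Malcev; see {\cite[Chapter II]{raghu}}]\label{malcev}
A finitely generated torsion free nilpotent group $\Gamma$ embeds as a lattice in a simply connected nilpotent Lie group $G$. Its image in the vector group $G/[G,G]$ is a lattice, and every homomorphism $\Gamma\to\R$ has a unique extension to a continuous homomorphism $G\to\R$.
\end{theorem}

Let $\Pi$ be a finitely generated nilpotent group with torsion subgroup $T$, and let $b_1$ be the rank of $\Pi/[\Pi,\Pi]$. Apply Theorem \ref{malcev} to $\Gamma=\Pi/T$ and put $N=[G,G]$. Since $\Hom(\Pi,\R)=\Hom(\Gamma,\R)=\Hom(G,\R)$, we may identify $G/N$ with $\R^{b_1}$ in such a way that $\Gamma$ maps onto $\Z^{b_1}$.

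The next lemma is Hirsch's embedding, which is also used in \cite{ammann}, followed by a unitary representation.

\begin{lemma}\label{embed}
For some $m\ge2$ and some finite subgroup $F\subset SU(m)$, the group $\Pi$ is isomorphic to a subgroup of $\Gamma\times F$ that projects onto $\Gamma$. This subgroup is a lattice in $G\times SU(m)$.
\end{lemma}

\begin{proof}
By Theorem \ref{hirsch} there is a homomorphism $\rho$ from $\Pi$ to a finite group $F$ which is injective on $T$. The regular representation gives $F\subset U(m-1)\subset SU(m)$ with $m=|F|+1$. The homomorphism $a\mapsto(aT,\rho(a))$ is injective. Its image is discrete because it lies in $\Gamma\times F$, and cocompact because it projects onto $\Gamma$ and $SU(m)$ is compact.
\end{proof}

\section{Main construction}

Two curves $\gamma,\gamma'$ are \emph{exponentially asymptotic} for $t\to\pm\infty$ if $d(\gamma(t),\gamma'(t))=O(e^{-\kappa|t|})$ in that direction, for some $\kappa>0$.

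\begin{theorem}[Ammann]\label{main}
Let $\Pi$ be a finitely generated nilpotent group and $b_1$ the rank of $\Pi/[\Pi,\Pi]$. There is a closed connected Riemannian manifold $M$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $\pi_1(M)\cong\Pi$.
\item[\rm(2)] $\wt M=G\times\wt S$, with $G$ a nilpotent Lie group and $\wt S$ a compact manifold.
\item[\rm(3)] Left multiplication on the first factor by any element of $[G,G]$ is an isometry of $\wt M$.
\item[\rm(4)] There are closed minimal geodesics $c_1,\dots,c_{b_1}$ in $M$, with lifts $\tilde c_1,\dots,\tilde c_{b_1}$, such that each minimal geodesic $\gamma$ in $M$ has one of two types.
\begin{description}
\item[Type I (left-translated-periodic).] Some lift of $\gamma$ has the form $t\mapsto n\cdot\tilde c_i(at+b)$ with $n\in[G,G]$, $a,b\in\R$, $a\ne0$.
\item[Type II (connection type).] $\gamma$ is not of Type I, and for $t\to\pm\infty$ it is exponentially asymptotic to minimal geodesics $\gamma_\pm$ of Type I.
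\end{description}
\end{enumerate}
Moreover, every curve of the form described under Type I is a minimal geodesic.
\end{theorem}

\begin{proof}
\emph{The manifold.} By Lemma \ref{embed} we regard $\Pi$ as a lattice in the simply connected group $H=G\times SU(m)$. Then $M=\Pi\backslash H$ satisfies (1) and (2).

The image $\bar\Pi$ of $\Pi$ in $H/N=\R^{b_1}\times SU(m)$ lies in $\Z^{b_1}\times F$. So it is discrete, and it maps onto $\Z^{b_1}$ with finite kernel. Its preimage $\Lambda=\Pi N$ is a closed subgroup of $H$, and
\[ B=\Lambda\backslash H=\bar\Pi\backslash(H/N) \]
is a closed connected manifold with $\wt B=H/N$ and $\pi_1(B)=\bar\Pi$. It is parallelizable and has dimension at least $3$. We apply Section \ref{hedlund} to $B$, with $k=b_1$, and use its notation.

\smallskip
\emph{The metric.} The fibre $\Pi\backslash\Lambda$ of the bundle $M\to B$ is connected, since $N$ is. So this bundle has a smooth section over the circle $L_i$, and hence a smooth section over the tube $W_i$. Lift the latter to a map
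\[ \sigma_i\colon\R\times\{|y|<2\}\to H . \]
Then $\sigma_i(x+1,y)=a_i\,\sigma_i(x,y)$ for a fixed $a_i\in\Pi\subset\Lambda$. Thus $\sigma_i$ defines local sections of the principal $\Lambda$-bundle $H\to B$ which differ by constants. They are therefore all horizontal for one flat connection form $\theta_0$ over $\bigcup_iW_i$. Take any connection form $\theta_1$ on $H\to B$, and use the connection $\chi\theta_0+(1-\chi)\theta_1$. Then
\begin{equation}\label{flat}
 \text{for every $\lambda\in\Lambda$ the map $\lambda\sigma_i$ is horizontal on $\{|y|<1/2\}$.}
\end{equation}

Give the horizontal spaces the pullback of the metric $g$ of Proposition \ref{hed}. Give the vertical spaces the restriction of a left-invariant metric on $H$, and declare the two orthogonal. The resulting metric on $H$ is $\Lambda$-invariant, so it descends to $M$ and satisfies (3). As $\Lambda\backslash H$ is compact, it is bi-Lipschitz to a left-invariant metric, and by construction $H\to\wt B$ is a Riemannian submersion. By Theorem \ref{lines}, the lines in $H$ are precisely the horizontal lifts of the unit speed minimal geodesics of $B$.

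\smallskip
\emph{The minimal geodesics.} Put $\tilde c_i(t)=\sigma_i(t,0)$. Its projection $c_i$ to $M$ has period $1$. By (\ref{flat}) and Proposition \ref{hed}(a), all the curves $\lambda\tilde c_i$ with $\lambda\in\Lambda$ are lines. As $\Lambda=\Pi N$, their projections to $M$ are, up to affine reparametrization, exactly the curves of Type I. In particular, all of these are minimal geodesics.

Let $\gamma$ be any minimal geodesic in $M$. We may assume that it has unit speed. A lift $\tilde\gamma$ is a line, so it is horizontal and projects to a minimal geodesic of $B$. By Proposition \ref{hed}(b), from some time $t_1$ on this projection lies in one $U_i$. With $x$ lifted to $\R$, it has the form
\[ (x(t),y(t))=(\ep t+t_0,0)+O(e^{-t}). \]
Choose $\lambda\in\Lambda$ such that
\[ \tilde\gamma(t)=\lambda\sigma_i(x(t),y(t)) \]
holds for $t=t_1$. Both sides are horizontal lifts of the same curve, so it holds for all $t\ge t_1$. By (\ref{flat}), $\lambda\sigma_i$ preserves the $g$-length of curves in $\{|y|<1/2\}$. Hence
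\[ d\bigl(\tilde\gamma(t),\,\lambda\tilde c_i(\ep t+t_0)\bigr)=O(e^{-t})\qquad(t\to\infty). \]
So $\gamma$ is exponentially asymptotic to a geodesic $\gamma_+$ of Type I for $t\to\infty$. Reversing time gives $\gamma_-$. This proves (4).
\end{proof}

\begin{remark}
No value of $b_1$ needs separate treatment; for $b_1=0$ the covering $\wt M$ is compact and there are no minimal geodesics. The pullbacks of the $\omega_j$ to $M$ satisfy $\int_{c_i}\omega_j=\delta_{ij}$, so the classes of the $c_i$ form a basis of $H_1(M,\R)$. These are the $b_1$ directions required by Bangert's theorem, and by (4) no others occur.
\end{remark}

\end{document}
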